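\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ori}{\mathrm{or}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\hocolim}{hocolim}

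\begin{document}

\title{Cyclic magnitude homology of real hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnitude homology is built from chains in a metric space that have two free ends. We study the theory built from closed chains, and we determine it for the tope graph of every real central arrangement, including the case where the chains close up only after a linear symmetry is applied. Every summand is a shift of the homology of an explicit product of real and complex arrangement complements. The result categorifies Varchenko's determinant formula. One summand is the homology of the complexified complement, and its twisted forms give the homology of all rank one local systems and of the Milnor fiber. As an application, we express the integral Hochschild homology and cohomology of the nilCoxeter algebra of every finite Coxeter group through root valuation strata. In particular, the cohomology of the Artin group is a direct summand of the Hochschild cohomology.
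\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\A$ be a central arrangement of $n\geq 1$ hyperplanes in a real vector space $V$, and let $r$ be its rank. Its chambers are the vertices of the tope graph $\T(\A)$, in which the distance $d(C,D)$ is the number of hyperplanes separating $C$ from $D$. A classical theorem about this metric is the following; the notation is recalled in Section \ref{sec:rec}.

\begin{thm}[Varchenko \cite{Varchenko}]\label{thm:Varchenko}
The matrix $Z(q)=[q^{d(C,D)}]$ has determinant
\[
\det Z(q)=\prod_{X\in L(\A)\setminus\{V\}}(1-q^{2\#\A_X})^{c^X\beta(\A_X)}.
\]
\end{thm}

Much of the theory of arrangements concerns a different object, the complexified complement $M(\A)=V_\C\setminus\bigcup_{H\in\A}H_\C$.

\begin{thm}[Orlik--Solomon; see \cite{OT}]\label{thm:OS}
The integral cohomology of $M(\A)$ is free abelian and is determined by the intersection lattice $L(\A)$. The same holds for any complex arrangement.
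\end{thm}

Koizumi and Liu \cite{KL} observed that $Z(q)$ is the matrix that defines Leinster's magnitude \cite{Leinster} of $\T(\A)$. They began the study of the magnitude homology \cite{HW,LS} of this graph, looking for a refinement of chamber counting that is sensitive to the way the chambers fit together. That homology is now known. Koizumi \cite{K1} proved that it is torsion-free, with a basis of flags of faces, and that its ranks depend only on $L(\A)$. Liu \cite{Liu} determined the cup product modulo $2$. Koizumi \cite{K2} then identified the magnitude with a specialization of the motivic zeta function, and recovered Orlik--Solomon algebras modulo $2$ from an additional filtration.

These results leave two natural questions open. Magnitude homology categorifies the inverse of $Z(q)$; what categorifies its determinant? And does magnitude theory reach the topology of $M(\A)$, in particular invariants such as the homology of the Milnor fiber, which Theorem \ref{thm:OS} does not describe?

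We answer both by closing up the chains. A chain $(C_0,\dots,C_k)$ is given the length $d(C_0,C_1)+\dots+d(C_k,C_0)$, and the boundary operator may now delete any vertex. We call the result \emph{cyclic magnitude homology} and write $CMH$. It is defined for every graph, and it is the Hochschild homology of the distance algebra. More generally, a chain may close up at $gC_0$, where $g$ is a linear symmetry of $\A$ of finite order. The homology then splits according to a vector $\nu\in\Q_{\geq0}^\A$, where $2\nu_H$ is the average number of crossings of the hyperplanes in the $g$-orbit of $H$. Our main result, Theorem \ref{thm:main}, computes every summand:
\[
CMH_{k,\nu}(\A,g)\cong H_{k-\delta(g,\nu)}\bigl(M(g,\nu);\Z\bigr).
\]
Here $\delta(g,\nu)$ is an explicit integer and $M(g,\nu)$ is an explicit product of arrangement complements inside eigenspaces of $g$.

For $g=1$ this gives a closed formula for all cyclic magnitude Betti numbers, and Theorem \ref{thm:Varchenko} follows by taking an Euler characteristic. The chains that cross every hyperplane exactly twice correspond to $\nu=\one$. For them we prove more (Theorem \ref{thm:local}). If the boundary operator is twisted by units $\xi=(\xi_H)_{H\in\A}$, then
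\[
CMH_{k,\one}(\A;\xi)\cong H_{k-r}\bigl(M(\A);\mathcal L_\xi\bigr),
\]
where $\mathcal L_\xi$ is the rank one local system with monodromies $\xi_H$. One choice of $\xi$ gives the integral homology of the Milnor fiber with its monodromy. So the closed chains of length $2n$ in the tope graph carry the homology of every abelian cover of $M(\A)$.

The symmetries $g$ are needed for our last application. Let $\N$ be the nilCoxeter algebra of a finite Coxeter group $W$. Its Ext algebra was computed for symmetric groups by Benson \cite{Benson}, and the ranks for all finite $W$ follow from \cite{K1}. For the Hochschild (co)homology of these algebras, the earlier general results known to us concern degree zero; see \cite{Brichard} and the related work \cite{HeNie}. We describe these groups in all degrees, over $\Z$ (Theorem \ref{thm:nil} and Corollary \ref{cor:nil}):
\[
HH_k(\N)\cong\bigoplus_{[g,\nu]}H_{k-\delta(g,\nu)}\bigl(M(g,\nu)/W_{g,\nu};\Z_\ori\bigr).
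\]
The summands include the homology of the braid groups attached to Springer's regular elements. The analogous formula for $HH^*(\N)$ contains the integral cohomology of the Artin group of $W$.

The main theorem is proved by replacing closed chains with continuous loops in $V$ and smoothing them. Smoothing never creates new crossings, and in the limit the number of crossings of a hyperplane is dictated by the lowest Fourier mode. Complex numbers enter as Fourier coefficients. The principle that smoothing reduces the number of zeros goes back to Sturm, Hurwitz and P\'olya \cite{Polya}. It has been used to filter spaces of braids \cite{GVV}, and a related flow underlies the work of He and Nie on elements of minimal length \cite{HeNie}. For a single hyperplane, our theorem reduces to the known description of the cyclic nerve of the dual numbers; compare \cite{HM}. The spaces $M(g,\nu)$ also have precedents. Except that their factor of frequency zero is real, they are spaces of leading coefficients of contact loci \cite{BT} and of root valuation strata \cite{GKM}.

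Section 2 collects the results that we quote. Section 3 defines cyclic magnitude homology and states the main theorem, which is proved in Section 4. Section 5 treats Varchenko's determinant and local systems, and Section 6 treats nilCoxeter algebras. Section 7 lists what remains open.

\subsection*{Use of AI}
This paper was written by an AI system. The examples were worked out without software.

\subsection*{Convention}
Graphs are finite and connected. Arrangements are real and central unless stated otherwise. Homology has integer coefficients when none are shown. Vectors indexed by $\A$ are compared coordinatewise, $\one_J$ is the indicator vector of $J\subseteq\A$, and $\one=\one_\A$.

\section{Recollections}\label{sec:rec}

\subsection{Hyperplane arrangements}
See \cite{OT}. Fix a defining form $\alpha_H$ for each $H\in\A$. For $C$ in the set $\Ch(\A)$ of chambers, $C_H\in\{+,-\}$ is the sign of $\alpha_H$ on $C$. We write $S(C,D)=\{H\mid C_H\neq D_H\}$, so that $d(C,D)=\#S(C,D)$. For a flat or a face $X$, let $\A_X$ be the set of hyperplanes containing $X$. For a flat $X$, let $\A^X$ be the arrangement induced on $X$, and put $c^X=\#\Ch(\A^X)$.

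Let $\pi(\A,u)$ be the Poincar\'e polynomial of $M(\A)$. It is divisible by $1+u$ when $\A\neq\varnothing$, and the beta invariant is $\beta(\A)=(-1)^{\rank\A-1}\pi'(\A,-1)$.

\subsection{Magnitude homology of tope graphs}
A chain $(x_0,\dots,x_k)$ in a graph is \emph{proper} if $x_i\neq x_{i+1}$ for $0\leq i<k$. We say that $y$ lies \emph{between} $x$ and $z$ if $d(x,z)=d(x,y)+d(y,z)$. The \emph{crossing vector} of a chain of chambers is $\sum_{i=1}^k\one_{S(C_{i-1},C_i)}$. For a chamber $b$, let $MC_{*,\kappa}(b)$ be the free abelian group on the proper chains that end at $b$ and have crossing vector $\kappa$. Its differential is $\sum_{0<i<k}(-1)^i\partial_i$, where $\partial_i$ deletes $C_i$ if it lies between its neighbors, and is zero otherwise. The next two facts are used only in Section \ref{sec:local}.

\begin{thm}\label{thm:quoted}
Let $b$ be a chamber of $\A$.
\begin{enumerate}
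\item The homology of $MC_{*,\one}(b)$ is $\Z$, concentrated in degree $r$.
\item If $\supp\kappa$ is not of the form $\A_F$ for a face $F$ of the closure of $b$, then $MC_{*,\kappa}(b)$ is acyclic.
\end{enumerate}
\end{thm}

Part (1) restates the theorem of Edelman and Walker \cite{EW} that the open interval between $-b$ and $b$ is a homotopy $(r-2)$-sphere. Part (2) is the vanishing theorem of \cite{KL}, in the form given in the localization theorem of \cite[Section 3]{K1}.

\subsection{Open covers}
We use the following form of the nerve theorem.

\begin{thm}[{\cite[Theorem A.3.1]{Lurie}}]\label{thm:nerve}
Let $p\mapsto U_p$ be an order-preserving map from a poset $\PP$ to the open subsets of a space $Y$. Suppose that $\{p\mid y\in U_p\}$ is weakly contractible for every $y\in Y$. Then $\hocolim_{\PP}U_p\to Y$ is a weak equivalence.
\end{thm}

\subsection{Cyclic homology of graded algebras}
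Let $\Lambda=\bigoplus_{\ell\geq0}\Lambda_\ell$ be a finite-dimensional graded $\Q$-algebra with $\Lambda_0=\Q^s$, and let $e_1,\dots,e_s$ be the primitive idempotents of $\Lambda_0$. The graded Cartan matrix is $C_\Lambda(q)=[\sum_\ell \dim(e_i\Lambda_\ell e_j)q^\ell]$. Let $P_\ell(u)$ be the Poincar\'e polynomial of $HH_*(\Lambda)$ in internal degree $\ell$.

\begin{thm}[{Goodwillie, see \cite[Theorem 4.1.13]{Loday}; Igusa \cite{Igusa}}]\label{thm:Igusa}
For $\ell>0$, the polynomial $P_\ell(u)/(1+u)$ is the Poincar\'e polynomial of the cyclic homology of $\Lambda$ in internal degree $\ell$. The Euler characteristics $P'_\ell(-1)$ of these groups satisfy
\[
\sum_{\ell\geq1}P'_\ell(-1)q^\ell=\sum_{j\geq1}\frac{\varphi(j)}{j}\log\det C_\Lambda(q^j),
\]
where $\varphi$ is Euler's function.
\end{thm}

\section{Cyclic magnitude homology}

\subsection{Definition for graphs}

\begin{defn}
Let $g$ be an automorphism of a graph $G$. The \emph{cyclic length} of $(x_0,\dots,x_k)$ is $\sum_{i=0}^kd(x_i,x_{i+1})$, where $x_{k+1}=gx_0$. Let $CMC_{k,\ell}(G,g)$ be the free abelian group on the proper $k$-chains of cyclic length $\ell$; the equality $x_k=gx_0$ is allowed. Put $\partial=\sum_{i=0}^k(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if this preserves the cyclic length, and is zero otherwise. The homology $CMH_{k,\ell}(G,g)$ is the \emph{cyclic magnitude homology} of $(G,g)$. We omit $g$ when it is the identity.
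\end{defn}

All chains together form a simplicial set, whose faces delete a vertex and whose degeneracies repeat one. Deletion does not increase the cyclic length, and repetition preserves it. The complex $CMC_{*,\ell}$ is a graded piece of the normalized chain complex, so $\partial^2=0$.

The \emph{distance algebra} $\sigma G$ (see \cite{AI}) has a basis of symbols $[x,y]$, of degree $d(x,y)$. The product $[x,y][y,z]$ is $[x,z]$ if $y$ lies between $x$ and $z$, and all other products are zero. The assignment
\[
(x_0,\dots,x_k)\mapsto[x_k,x_0]\otimes[x_0,x_1]\otimes\dots\otimes[x_{k-1},x_k]
\]
identifies $CMC(G)$ with the normalized Hochschild complex of $\sigma G$ relative to its separable subalgebra of degree zero. Hence $CMH_*(G)=HH_*(\sigma G)$. The graded Cartan matrix of $\sigma G$ is $Z_G(q)=[q^{d(x,y)}]$, so Theorem \ref{thm:Igusa} gives the following.

\begin{prop}\label{prop:det}
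Put $P_\ell(u)=\sum_k\rank CMH_{k,\ell}(G)\,u^k$. Then
\[
\sum_{\ell\geq1}P'_\ell(-1)q^\ell=\sum_{j\geq1}\frac{\varphi(j)}{j}\log\det Z_G(q^j).
\]
\end{prop}

The operator $f(q)\mapsto\sum_j\frac{\varphi(j)}{j}f(q^j)$ is injective on $q\Q[\![q]\!]$. Thus cyclic magnitude homology determines $\det Z_G$, as magnitude homology determines the magnitude.

\subsection{The main theorem}
Let $g\in GL(V)$ have finite order $m$ and preserve $\A$. The \emph{frequency vector} of a chain $\vec C=(C_0,\dots,C_k)$ of chambers is defined by
\[
\nu(\vec C)_H=\frac{1}{2\#O_H}\sum_{i=0}^k\#\bigl(S(C_i,C_{i+1})\cap O_H\bigr),\qquad C_{k+1}=gC_0,
\]
where $O_H$ is the orbit of $H$ under $\langle g\rangle$. The cyclic length is $2\sum_H\nu(\vec C)_H$. By the triangle inequality on each orbit, deleting a vertex does not increase any coordinate of $\nu(\vec C)$. Hence $CMC(\T(\A),g)$ is a direct sum of subcomplexes $CMC_{*,\nu}(\A,g)$, indexed by the $g$-invariant vectors $\nu\in\Q_{\geq0}^\A$.

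\begin{defn}\label{def:M}
Put $E_0=V^g$, and $E_\lambda=\ker(g-e^{2\pi i\lambda})\subseteq V_\C$ for $\lambda>0$. For a $g$-invariant vector $\nu$ and $\lambda\geq 0$, put
\begin{align*}
E_\lambda^\nu&=\{c\in E_\lambda\mid\alpha_H(c)=0\text{ whenever }\nu_H>\lambda\},\\
M_\lambda&=\{c\in E^\nu_\lambda\mid\alpha_H(c)\neq0\text{ whenever }\nu_H=\lambda\}.
\end{align*}
Define
\[
M(g,\nu)=\prod_{\lambda\in\{\nu_H\mid H\in\A\}}M_\lambda,\qquad
\delta(g,\nu)=\sum_{\lambda\geq0}\dim_\R E_\lambda/E^\nu_\lambda.
\]
The sum is finite, since $E_\lambda=0$ for $\lambda\notin\frac1m\Z$ and $E^\nu_\lambda=E_\lambda$ for $\lambda\geq\max_H\nu_H$.
\end{defn}

Each $M_\lambda$ is either empty or the complement of an arrangement. That arrangement is real for $\lambda=0$ and complex for $\lambda>0$.

\begin{thm}\label{thm:main}
For every $g$-invariant $\nu\in\Q_{\geq0}^\A$ and every $k$,
\[
CMH_{k,\nu}(\A,g)\cong H_{k-\delta(g,\nu)}(M(g,\nu)).
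\]
More generally, let $\Gamma\subset GL(V)$ be a finite group that preserves $\A$ and $\nu$, commutes with $g$, and acts freely on $\Ch(\A)$. Then $\Gamma$ acts freely on $M(g,\nu)$, and
\[
H_k\bigl(CMC_{*,\nu}(\A,g)\otimes_{\Z\Gamma}\Z\bigr)\cong H_{k-\delta(g,\nu)}\bigl(M(g,\nu)/\Gamma;\Z_\ori\bigr),
\]
where $\Z_\ori$ is given by the determinant of $\Gamma$ on $E_0/E_0^\nu$.
\end{thm}

By Theorem \ref{thm:OS}, all the groups $CMH_{k,\nu}(\A,g)$ are therefore torsion-free.

\section{Proof of the main theorem}

Call $D\subseteq\Q^\A_{\geq0}$ an \emph{ideal} if it is closed under decreasing coordinates. Let $Y_D$ be the simplicial set of all chains of chambers, proper or not, with $\nu(\vec C)\in D$. Write $\leq\nu$ for the ideal generated by $\nu$, and $<\nu$ for that ideal with $\nu$ removed. Then $CMC_{*,\nu}(\A,g)$ is the normalized chain complex of the pair $(Y_{\leq\nu},Y_{<\nu})$. We replace this pair twice by a weakly equivalent one.

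\subsection{From chains to loops}
Let $\Omega$ be the space of continuous maps $\gamma\colon\R\to V$ with $\gamma(t+1)=g\gamma(t)$, in the uniform topology. These maps have period $m$. For an $m$-periodic real function $f$, let $z(f)\in\Z_{\geq 0}\cup\{\infty\}$ be the number of distinct zeros in $[0,m)$. Put
\[
\nu(\gamma)_H=\frac{z(\alpha_H\circ\gamma)}{2m}
=\frac{1}{2\#O_H}\sum_{H'\in O_H}\#\{t\in[0,1)\mid\gamma(t)\in H'\}.
\]
Let $\Omega_D$ be the subspace of loops with $\nu(\gamma)\in D$. In particular, such loops meet the hyperplanes only finitely often in a period.

\begin{prop}\label{prop:loops}
The spaces $|Y_D|$ and $\Omega_D$ are joined by a zigzag of weak equivalences. The zigzag is natural in $D$ and equivariant for all linear symmetries that preserve $\A$ and $D$ and commute with $g$.
\end{prop}

\begin{proof}
The open sets $U(t,C)=\{\gamma\in\Omega_D\mid\gamma(t)\in C\}$, for $t\in[0,1)$ and $C\in\Ch(\A)$, cover $\Omega_D$. Two of them with the same $t$ are equal or disjoint. Consider
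\[
U=\bigcap_{i=0}^kU(t_i,C_i),\qquad t_0<\dots<t_k,
\]
and put $t_{k+1}=t_0+1$. Every $\gamma\in U$ satisfies $\nu(\gamma)\geq\nu(\vec C)$, so $U$ is empty unless $\nu(\vec C)\in D$.

Suppose that $\nu(\vec C)\in D$. For $s\in[0,1]$, replace $\gamma$ on each interval $[t_i,t_i+s(t_{i+1}-t_i)]$ by the affine path with the same endpoints, and extend by the rule $\gamma(t+1)=g\gamma(t)$. Such a path starts in a chamber. It therefore meets a hyperplane at most once, and only if $\gamma$ meets that hyperplane on the same interval. So this homotopy does not increase $\nu(\gamma)$. It retracts $U$ onto the set of piecewise affine loops with vertices $\gamma(t_i)\in C_i$. These loops all have frequency vector $\nu(\vec C)$, and they form the convex set $\prod_iC_i$. Hence $U$ is contractible.

Let $K_D$ be the nerve of the cover. By Theorem \ref{thm:nerve}, applied to the poset of simplices of $K_D$, both maps
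\[
\Omega_D\longleftarrow\hocolim U\longrightarrow|K_D|
\]
are weak equivalences.

It remains to forget the times. For any simplicial set $Y$, let $K(Y)$ be the semi-simplicial set whose $k$-simplices are the pairs of an element of $Y_k$ and a sequence $t_0<\dots<t_k$ in $[0,1)$. Then $K_D=K(Y_D)$, and there is a natural map $|K(Y)|\to|Y|$. Both sides preserve colimits and take inclusions to inclusions of subcomplexes. If $Y=\Delta^p$, every finite subcomplex of $K(Y)$ lies in a cone with apex $(p,t)$, for $t$ close to $1$. So the map is a weak equivalence for simplices, and for all $Y$ by induction over skeleta. Every construction above is natural and equivariant.
\end{proof}

\subsection{Smoothing}
A continuous $m$-periodic function $f$ has Fourier coefficients
\[
\hat f(\lambda)=\frac1m\int_0^mf(t)e^{-2\pi i\lambda t}\,dt,\qquad\lambda\in\tfrac1m\Z.
\]
Let $\ord f$ be the least $\lambda\geq0$ with $\hat f(\lambda)\neq0$. It is finite unless $f=0$. For $a\geq0$, define
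\[
(R_af)(t)=\frac12\int_\R f(t-as)e^{-|s|}\,ds.
\]
This is continuous in $(a,f)$, and $R_0$ is the identity. The operator $R_a$ multiplies $\hat f(\lambda)$ by $(1+4\pi^2a^2\lambda^2)^{-1}$, so it preserves $\ord$. For $a>0$, the function $u=R_af$ is of class $C^2$ and satisfies $u-a^2u''=f$.

Parts (1) and (2) of the next lemma are classical; (2) is the Sturm--Hurwitz theorem.

\begin{lem}\label{lem:Sturm}
Let $f$ be a nonzero continuous real $m$-periodic function.
\begin{enumerate}
\item $z(R_af)\leq z(f)$ for all $a\geq0$.
\item $z(f)\geq2m\ord f$.
\item Let $\lambda\in\frac1m\Z$, and let $K$ be a compact set of functions with $\ord\leq\lambda$. For all sufficiently large $j$, every $f\in K$ satisfies $z(R_1^jf)\leq2m\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Rolle's theorem, applied to $e^{\pm t/a}u$, shows that $u\pm au'$ vanishes between any two zeros of a $C^1$ function $u$. By periodicity, $z(u\pm au')\geq z(u)$. Apply this twice, using $1-a^2\partial_t^2=(1-a\partial_t)(1+a\partial_t)$.

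(2) Put $\rho_\mu=(1+4\pi^2\mu^2)^{-1}$ and $\lambda=\ord f$. As $j\to\infty$, the functions $\rho_\lambda^{-j}R_1^jf$ converge uniformly to a nonzero pure harmonic of frequency $\lambda$. This harmonic changes sign $2m\lambda$ times in a period. So $z(R_1^jf)\geq2m\lambda$ for large $j$, and (1) gives the claim.

(3) Write $R_1^jf=p_j(f)+h_j(f)$, where $p_j(f)$ collects the frequencies $|\mu|\leq\lambda$. By compactness, there is $c>0$ with $\|p_j(f)\|_{L^2}\geq c\rho_\lambda^j$ for all $f\in K$ and all $j$. The Fourier coefficients are bounded on $K$. Hence, for each fixed $s$,
\[
\|h_j(f)\|_{C^s}\leq\mathrm{const}\cdot\sum_{\mu>\lambda}(1+\mu)^s\rho_\mu^j=o(\rho_\lambda^j)
\]
uniformly on $K$.

Suppose that the claim fails for a sequence $f_j\in K$, with $j$ running through an infinite set. A subsequence of $R_1^jf_j/\|p_j(f_j)\|_{L^2}$ converges, in every $C^s$, to a nonzero trigonometric polynomial $p$ with frequencies at most $\lambda$. Each term has at least $2m\lambda+1$ zeros in a period, and we may assume that these converge. If $i$ of them have the same limit, then $p$ vanishes there to order at least $i$, by Rolle's theorem. So $p$ has more than $2m\lambda$ zeros in a period, counted with multiplicity. This is impossible.
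\end{proof}

For $\gamma\in\Omega$, put $\ord(\gamma)_H=\ord(\alpha_H\circ\gamma)$, and let $\Omega'_D=\{\gamma\mid\ord(\gamma)\in D\}$. Nonvanishing of a Fourier coefficient is an open condition, so $\Omega'_D$ is open in $\Omega$.

\begin{prop}\label{prop:smooth}
We have $\Omega_D\subseteq\Omega'_D$, and the inclusion is a weak equivalence.
\end{prop}

\begin{proof}
The inclusion is Lemma \ref{lem:Sturm}(2). The operators $R_a$ commute with translations and with linear maps, so they act on $\Omega$. They preserve $\Omega'_D$, and they preserve $\Omega_D$ by Lemma \ref{lem:Sturm}(1).

Consider a map from a disc to $\Omega'_D$ that takes the boundary into $\Omega_D$. Its image is a finite union of compact sets, each contained in an open set $\Omega'_{\leq\mu}$ with $\mu\in D\cap(\frac1m\Z)^\A$. By Lemma \ref{lem:Sturm}(3), some $R_1^j$ carries the whole image into $\Omega_D$. The operators $R_a^j$, for $0\leq a\leq1$, give a homotopy of maps of pairs from the given map to one with values in $\Omega_D$. This proves the assertion.
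\end{proof}

\subsection{The Thom isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Gamma$ acts freely on chains. So the homology of $CMC_{*,\nu}\otimes_{\Z\Gamma}\Z$ is the Borel equivariant homology $H^\Gamma_*(|Y_{\leq\nu}|,|Y_{<\nu}|)$. By Propositions \ref{prop:loops} and \ref{prop:smooth}, it equals $H^\Gamma_*(\Omega'_{\leq\nu},\Omega'_{<\nu})$.

The condition $\gamma(t+1)=g\gamma(t)$ says that $\hat\gamma(\lambda)\in E_\lambda$ for all $\lambda\geq0$. Let $\Lambda=\max_H\nu_H$. The loops in $\Omega$ with no frequency above $\Lambda$ form the finite-dimensional space $P=\bigoplus_{0\leq\lambda\leq\Lambda}E_\lambda$. The linear homotopy from a loop to its projection to $P$ preserves $\ord$ on $\Omega'_{\leq\nu}$. We may therefore intersect both members of the pair with $P$.

Put $U=P\cap\Omega'_{\leq\nu}$ and $L=\bigoplus_{0\leq\lambda\leq\Lambda}E_\lambda^\nu$. The set $U$ is open in $P$, and $L$ is the linear subspace on which $\ord(\gamma)\geq\nu$. Hence
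\[
P\cap\Omega'_{<\nu}=U\setminus L,\qquad U\cap L=\{\gamma\in P\mid\ord(\gamma)=\nu\}.
\]
The second set is the product of $M(g,\nu)$ with a linear representation of $\Gamma$. It is a closed submanifold of $U$, whose normal bundle has constant fiber $P/L$, of dimension $\delta(g,\nu)$. The summands of $P/L$ with $\lambda>0$ are complex representations, so the orientation character comes from $E_0/E_0^\nu$. Excision and the Thom isomorphism give
\[
H^\Gamma_k(U,U\setminus L)\cong H^\Gamma_{k-\delta(g,\nu)}(M(g,\nu);\Z_\ori).
\]

Finally, suppose that $h\in\Gamma$ fixes a point $(c_\lambda)$ of $M(g,\nu)$. Then $h$ fixes the real span of the real and imaginary parts of the $c_\lambda$. This span lies in no hyperplane of $\A$, so it meets a chamber, and $h=1$. Thus the action is free, and the last group is the homology of the quotient.
\end{proof}

\section{The complexified complement}

In this section $g=1$.

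\subsection{Betti numbers and Varchenko's determinant}

\begin{thm}\label{thm:betti}
The cyclic magnitude homology of $\T(\A)$ is torsion-free and is determined by $L(\A)$. Its Poincar\'e series $\sum_{k,\ell}\rank CMH_{k,\ell}\,u^kq^\ell$ equals
\[
\sum_{X_0\subseteq X_1\subseteq\cdots}c^{X_0}\,u^{\codim X_0}q^{2\#\A_{X_0}}
\prod_{j\geq1}u^{2\codim X_j}q^{2\#\A_{X_j}}\,\pi\bigl((\A_{X_{j-1}})^{X_j},u\bigr),
\]
where the sum is over the sequences of flats that are eventually equal to $V$. Moreover,
\begin{equation}\label{eq:one}
CMH_{k,\one}(\A)\cong H_{k-r}(M(\A)).
\end{equation}
\end{thm}

\begin{proof}
A closed chain crosses each hyperplane an even number of times, so $\nu$ is integral. Put $X_j=\bigcap_{\nu_H>j}H$. Then $E_0^\nu=X_0$, and $E_j^\nu=(X_j)_\C$ for $j\geq1$.

Suppose that some $H$ with $\nu_H\leq j$ contains $X_j$. Then $H$ contains $X_{\nu_H}$, so $M_{\nu_H}=\varnothing$. Hence only those $\nu$ with $\{H\mid\nu_H>j\}=\A_{X_j}$ for all $j$ can contribute. They correspond to the sequences in the statement, by $\nu=\sum_j\one_{\A_{X_j}}$. For such $\nu$, the space $M_0$ is a union of $c^{X_0}$ convex cones, and $M_j=M((\A_{X_{j-1}})^{X_j})$ for $j\geq1$. Also
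\[
\delta(1,\nu)=\codim X_0+2\sum_{j\geq1}\codim X_j.
\]
Now apply Theorems \ref{thm:main} and \ref{thm:OS}.
\end{proof}

\begin{cor}
Theorem \ref{thm:betti} and Proposition \ref{prop:det} imply Theorem \ref{thm:Varchenko}.
\end{cor}

\begin{proof}
Each strict inclusion $X_{j-1}\subsetneq X_j$ contributes a factor divisible by $1+u$. A sequence with two strict inclusions thus contributes nothing to the derivative at $u=-1$. The remaining sequences of positive length consist of $i\geq1$ copies of a flat $X\neq V$, followed by $V$. Such a sequence contributes
\[
c^X(-1)^{(2i-1)\codim X}\pi'(\A_X,-1)\,q^{2i\#\A_X}=-c^X\beta(\A_X)\,q^{2i\#\A_X}.
\]
Since $\sum_j\frac{\varphi(j)}{j}\log(1-y^j)=-\sum_{i\geq1}y^i$, the formula follows from Proposition \ref{prop:det} and the injectivity noted after it.
\end{proof}

\begin{ex}
For three lines in the plane, the tope graph is a hexagon, and the Poincar\'e series is
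\[
6+\frac{6(1+u)uq^2}{1-u^2q^2}
+\frac{u^2q^6}{1-u^4q^6}\left((1+u)(1+2u)+\frac{3(1+u)^2u^2q^2}{1-u^2q^2}\right).
\]
The factor $(1+u)(1+2u)$ is the Poincar\'e polynomial of the pure braid group on three strands.
\end{ex}

\subsection{Local systems and the Milnor fiber}\label{sec:local}
Let $R$ be a commutative ring and $\xi\in(R^\times)^\A$. For chambers $C$ and $D$, let $\xi(C,D)$ be the product of the $\xi_H$ with $C_H=+$ and $D_H=-$. If $D$ lies between $C$ and $C'$, then $\xi(C,C')=\xi(C,D)\xi(D,C')$. So we get a new differential on $CMC_{*,\one}(\A)\otimes R$ by multiplying the term $\partial_0(C_0,\dots,C_k)$ by $\xi(C_0,C_1)$. Write $CMH_{*,\one}(\A;\xi)$ for its homology. Let $\mathcal L_\xi$ be the rank one local system on $M(\A)$ with monodromy $\xi_H$ around $H_\C$.

\begin{thm}\label{thm:local}
For all $k$ there is an isomorphism of $R$-modules
\[
CMH_{k,\one}(\A;\xi)\cong H_{k-r}(M(\A);\mathcal L_\xi).
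\]
\end{thm}

The polynomial $\prod_H\alpha_H$ is a fibration $M(\A)\to\C^\times$, and the associated infinite cyclic cover is homotopy equivalent to the Milnor fiber $F_\A=\{\prod_H\alpha_H=1\}$. This gives the following special case.

\begin{cor}
Take $R=\Z[t^{\pm1}]$ and $\xi_H=t$ for all $H$. Then $CMH_{k,\one}(\A;\xi)\cong H_{k-r}(F_\A;\Z)$, with $t$ acting as the monodromy.
\end{cor}

To prove the theorem we sort closed chains by their closing step. Order the set $\PP=\Ch(\A)\times\Ch(\A)$ by
\[
(b',a')\leq(b,a)\iff d(b',a')=d(b',b)+d(b,a)+d(a,a').
\]
The \emph{label} of $(C_0,\dots,C_k)$ is $(C_k,C_0)\in\PP$. The boundary operator can only decrease labels. So for $p\in\PP$, the chains with label at most $p$ span a subcomplex $K(p)$ of $CMC_{*,\one}(\A)$. The poset $\PP$ will play the role of the Salvetti complex \cite{Salvetti}.

\begin{lem}\label{lem:B}
Let $a,b$ be chambers such that $G=\A\setminus S(b,a)$ is nonempty. For $G\subseteq J\subseteq\A$, let $B(J)$ be spanned by the proper chains ending at $b$ whose crossing vector $\kappa$ satisfies $\one_J\leq\kappa\leq\one_J+\one_G$. Give it the magnitude differential plus the term $\partial_0$, which deletes the first vertex if the result still satisfies these inequalities and is zero otherwise. Then $B(J)$ is an acyclic complex.
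\end{lem}

\begin{proof}
Two successive uses of $\partial_0$ can give a nonzero result only if $C_1$ lies between $C_0$ and $C_2$. It follows that $\partial^2=0$. We argue by induction on $J$.

Suppose first that $J$ is not $\A_F$ for a face $F$ of the closure of $b$. Filter $B(J)$ by length. The graded pieces are sums of complexes $MC_{*,\kappa}(b)$ with $\supp\kappa=J$, and these are acyclic by Theorem \ref{thm:quoted}(2).

Suppose now that $J=\A_F$ for such a face. There is a chamber $a_J$ adjacent to $F$ that agrees with $a$ on $J$. It agrees with $b$ outside $J$, so $S(b,a_J)=J\setminus G$. Put $\tau=\one_J+\one_G$. Let $B^+$ be spanned by the proper chains $(C_0,\dots,C_k=b)$ with
\[
\one_{S(a_J,C_0)}+\kappa=\tau.
\]
Its differential is the alternating sum of the deletions of those $C_i$, $0\leq i<k$, that lie between their neighbors, where the left neighbor of $C_0$ is $a_J$. This is a piece of the bar resolution, and it is contractible: a contraction prepends $a_J$ when $C_0\neq a_J$, and is zero otherwise. (No chain has $k=0$, because $\tau$ has an entry equal to $2$.)

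By parity, the displayed condition is equivalent to $\tau-\one\leq\kappa\leq\tau$. Filtering $B^+$ by $\supp\kappa$ therefore gives the pieces $B(J')$ with $G\subseteq J'\subseteq J$. Those with $J'\neq J$ are acyclic by induction. Hence so is $B(J)$.
\end{proof}

\begin{lem}\label{lem:K}
Each $K(p)$ has homology $\Z$, concentrated in degree $r$. Each inclusion $K(p')\subseteq K(p)$ with $p'\leq p$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The label $(-a,a)$ is minimal, and $K(-a,a)=MC_{*,\one}(-a)$. This complex has the stated homology by Theorem \ref{thm:quoted}(1).

Filter $K(b,a)/K(-a,a)$ by the distance from $b$ to the last vertex $b'$ of a chain. Here $b'\neq-a$, and $b$ lies between $b'$ and $a$. A chain ending at $b'$ belongs to $K(b,a)$ exactly when its crossing vector is $2\cdot\one-\one_{S(b',C_0)}$ and $S(b',C_0)\supseteq S(b',a)$. By parity, this means that $\one\leq\kappa\leq\one+\one_G$, where $G=\A\setminus S(b',a)$. So the piece belonging to $b'$ is the complex $B(\A)$ of Lemma \ref{lem:B} for the chambers $a,b'$. It is acyclic, and $K(-a,a)\subseteq K(b,a)$ is a quasi-isomorphism.

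Reversing all chains shows the same for $K(b,-b)\subseteq K(b,a)$. Now let $(b',a')\leq(b,a)$. The inclusions
\[
K(-a,a)\subseteq K(b',a)\subseteq K(b,a),\qquad K(b',-b')\subseteq K(b',a')\subseteq K(b',a)
\]
show that $K(b',a')\subseteq K(b',a)\subseteq K(b,a)$ are quasi-isomorphisms.
\end{proof}

\begin{lem}\label{lem:P}
The order complex of $\PP$ is weakly equivalent to $M(\A)$. Under this equivalence, the local system on $\PP$ that assigns $\xi(a,a')^{-1}$ to $(b',a')\leq(b,a)$ corresponds to $\mathcal L_\xi$ or to $\mathcal L_{\xi^{-1}}$.
\end{lem}

\begin{proof}
Let $U(b,a)\subseteq M(\A)$ be the open set of $v\in V_\C$ with
\[
a_H\operatorname{Re}\alpha_H(v)>0\quad\text{for }H\in S(b,a),\qquad
a_H\alpha_H(v)\notin -i\,\R_{\geq0}\quad\text{for all }H.
\]
These sets increase with $(b,a)$. Choose $y_0\in a$. Translation by $isy_0$, for $s\geq0$, preserves $U(b,a)$. For large $s$ it moves any given compact subset into the nonempty convex set $\{v\in U(b,a)\mid\operatorname{Im}v\in a\}$. So $U(b,a)$ is weakly contractible.

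Fix $v=x+iy\in M(\A)$, and let $C$ be the chamber containing $x+\varepsilon y$ for small $\varepsilon>0$. Then $v\in U(b,a)$ if and only if $S(C,a)\subseteq S(C,b)$ and no hyperplane of $S(C,b)$ contains $x$. On the poset of such pairs, $(b,a)\mapsto(b,C)$ is an order-preserving map, and $(b,a)\geq(b,C)\leq(C,C)$. This poset is therefore contractible. Theorem \ref{thm:nerve} proves the first assertion.

On $U(b,a)$, choose the branch of $\arg\alpha_H$ in $(-\pi/2,3\pi/2)$ if $a_H=+$, and in $(-3\pi/2,\pi/2)$ if $a_H=-$. These branches trivialize $\mathcal L_\xi$. Let $(b',a')\leq(b,a)$. The two choices can differ on $U(b',a')$ only if $H\in S(a,a')$, and then $\operatorname{Re}\alpha_H$ has sign $a'_H$ there. They agree if $a'_H=+$. If $a'_H=-$, the branch for $a$ exceeds the branch for $a'$ by $2\pi$. So the transition map is $\xi(a,a')^{\pm1}$, with one sign throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
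Consider the diagram $p\mapsto K(p)\otimes R$ on $\PP$, in which $(b',a')\leq(b,a)$ acts by $\xi(a,a')^{-1}$ times the inclusion. In each degree it is a direct sum of free diagrams, one for each chain, generated at the label of that chain. Its colimit is thus also its homotopy colimit, and this colimit is the twisted complex defining $CMH_{*,\one}(\A;\xi)$.

By Lemma \ref{lem:K}, the homology of the diagram is a rank one local system, placed in degree $r$. By Lemma \ref{lem:P},
\[
CMH_{k,\one}(\A;\xi)\cong H_{k-r}\bigl(M(\A);\epsilon\otimes\mathcal L_{\xi^{\pm1}}\bigr),
\]
where $\epsilon$ is the local system $p\mapsto H_r(K(p))\cong\Z$, which does not depend on $\xi$. Taking $R=\Z$, $\xi=1$ and $k=r$ and comparing with \eqref{eq:one}, we get $H_0(M(\A);\epsilon)\cong\Z$. Since $M(\A)$ is connected, $\epsilon$ is trivial. Finally, complex conjugation is a homeomorphism of $M(\A)$ that exchanges $\mathcal L_\xi$ and $\mathcal L_{\xi^{-1}}$.
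\end{proof}

\section{NilCoxeter algebras}

Let $W$ be a finite Coxeter group acting essentially on $V$, with reflection arrangement $\A$, fundamental chamber $B$, length function $|\cdot|$ and longest element $w_\circ$. The \emph{nilCoxeter algebra} $\N$ is the graded ring with $\Z$-basis $(x_w)_{w\in W}$ in which $x_ux_v=x_{uv}$ if $|uv|=|u|+|v|$, and $x_ux_v=0$ otherwise.

Let $\theta\in GL(V)$ have finite order, normalize $W$ and fix $B$. It acts on $W$ and on $\N$ by conjugation. Write $\N_\theta$ for the bimodule $\N$ with its right action twisted by $\theta$. The group $W$ acts on the pairs $(g,\nu)$, where $g\in W\theta$ and $\nu$ is $g$-invariant, by conjugating $g$ and permuting the coordinates of $\nu$. Let $W_{g,\nu}$ be the stabilizer of a pair.

\subsection{Hochschild homology and cohomology}

\begin{thm}\label{thm:nil}
The part of $HH_k(\N,\N_\theta)$ of internal degree $\ell$ is isomorphic to
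\[
\bigoplus_{[g,\nu]}H_{k-\delta(g,\nu)}\bigl(M(g,\nu)/W_{g,\nu};\Z_\ori\bigr),
\]
where the sum is over the $W$-orbits of pairs with $g\in W\theta$ and $2\sum_H\nu_H=\ell$.
\end{thm}

\begin{proof}
Take $g\in W\theta$ and a proper chain $(C_0,\dots,C_k)$. Write $C_i=v_iB$ and $gC_0=v_{k+1}B$, with $v_i\in W$. Put $u_i=v_{i-1}^{-1}v_i$ for $1\leq i\leq k$, and $u_0=v_k^{-1}v_{k+1}$. The cyclic length is $\sum_i|u_i|$.

The group $W$ acts simply transitively on chambers, and $g=v_{k+1}\theta v_0^{-1}$. So the assignment
\[
(g;C_0,\dots,C_k)\mapsto x_{u_0}\otimes x_{u_1}\otimes\dots\otimes x_{u_k}
\]
is a bijection from $W$-orbits to the standard basis of the normalized Hochschild complex. Deleting $C_i$ for $0<i<k$ replaces $u_i,u_{i+1}$ by their product. Deleting $C_k$ replaces $u_0$ by $u_ku_0$, and deleting $C_0$ replaces $u_0$ by $u_0\theta(u_1)$. In each case the cyclic length is preserved exactly when the corresponding product in $\N$ is nonzero. Hence the Hochschild complex is
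\[
\Bigl(\bigoplus_{g\in W\theta}CMC(\T(\A),g)\Bigr)\otimes_{\Z W}\Z
\cong\bigoplus_{[g,\nu]}CMC_{*,\nu}(\A,g)\otimes_{\Z W_{g,\nu}}\Z.
\]
Apply Theorem \ref{thm:main} with $\Gamma=W_{g,\nu}$.
\end{proof}

\begin{cor}\label{cor:nil}
The Hochschild cohomology of $\N$ is
\[
HH^k(\N)\cong\bigoplus_{[g,\nu],\ g\in-W}H^{k-\delta(g,\nu)}\bigl(M(g,\nu)/W_{g,\nu};\Z_\ori\bigr).
\]
The part represented by degree-preserving cochains has the cohomology $H^k(B_W;\Z)$ of the Artin group as a direct summand.
\end{cor}

\begin{proof}
Take $\theta=-w_\circ$, so that $W\theta=-W$. Let $\tau\colon\N\to\Z$ be the coefficient of $x_{w_\circ}$. The pairing $\tau(xy)$ is perfect, and $\tau(xy)=\tau(y\theta(x))$. So $y\mapsto\tau(\,\cdot\,y)$ is an isomorphism of bimodules from $\N_\theta$ to $\operatorname{Hom}(\N,\Z)$. The Hochschild cochain complex of $\N$ is therefore dual to the chain complex computing $HH_*(\N,\N_\theta)$. Degree-preserving cochains are dual to chains of internal degree $n$. The formula now follows from Theorem \ref{thm:nil} and the universal coefficient theorem.

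For $g=-1$ and $\nu=\frac12\one$ we have $E_0=0$, $E_{1/2}=V_\C$, $\delta=0$ and $\ell=n$. The corresponding space is $M(\A)/W$, which is a $K(B_W,1)$ by Deligne's theorem \cite{Deligne}.
\end{proof}

Thus all the torsion in the cohomology of the Artin group occurs in $HH^*(\N)$, although the magnitude homology of the Cayley graph of $W$ is torsion-free.

\begin{cor}
Let $\lambda>0$, and suppose that $g\in W$ has an eigenvector in $M(\A)$ with eigenvalue $e^{2\pi i\lambda}$. Let $W_g$ be the centralizer of $g$, and put
\[
\delta=\dim V^g+2\sum_{0<\mu<\lambda}\dim_\C E_\mu.
\]
Then $HH_k(\N)$ has, in internal degree $2n\lambda$, the direct summand
\[
H_{k-\delta}\bigl((E_\lambda\cap M(\A))/W_g;\Z_\ori\bigr).
\]
\end{cor}

\begin{proof}
Take $\theta=1$ and $\nu=\lambda\one$ in Theorem \ref{thm:nil}.
\end{proof}

By Springer's theory \cite{Springer}, the group $W_g$ acts on $E_\lambda$ as a complex reflection group. The quotient above is a classifying space for its braid group \cite{DL,Bessis}.

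\subsection{Examples}
We take $\theta=1$.

\begin{ex}
Only pairs with $\delta(g,\nu)=0$ and $M(g,\nu)\neq\varnothing$ contribute to $HH_0(\N)$. These two conditions force $\nu_H=\min\{\lambda\geq0\mid E_\lambda\not\subseteq H_\C\}$. So the cocenter of $\N$ has a basis indexed by the $W$-orbits of pairs consisting of an element $g$ and a chamber of the arrangement induced on $V^g$. The basis element has degree $2\sum_H\nu_H$. This is the expression for the minimal length in a conjugacy class that appears in \cite{HeNie}.
\end{ex}

\begin{ex}
For $W=S_2$ we have $\N=\Z[x]/(x^2)$. The pair $g=-1$, $\nu=j+\frac12$ gives $\Z$ in degrees $2j$ and $2j+1$. The pair $g=1$, $\nu=j\geq1$ gives the homology of a circle with sign coefficients, that is, $\Z/2$ in degree $2j-1$. This agrees with the familiar Hochschild homology of the dual numbers.
\end{ex}

\begin{ex}
Let $W=S_3$, and use rational coefficients. For $g=1$ and $\nu\neq0$, the orientation character does not occur in $H_*(M(1,\nu);\Q)$, so only $\nu=0$ contributes. For a reflection $g$, let $a$ be the value of $\nu$ on its mirror and $b$ the value on the other two lines. The space $M(g,\nu)$ is empty unless $a\in\frac12+\Z_{\geq0}$. The remaining contributions are as follows.
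\[
\begin{array}{l|l|c|c|c}
g&\nu&\ell&\delta&\text{Poincar\'e polynomial}\\ \hline
\text{reflection}&b=0&2a&2a-1&2(1+u)\\
\text{reflection}&0<b<a,\ b\in\Z&2a+4b&2a+2b-2&(1+u)^2\\
\text{reflection}&b=a&6a&4a-1&1+u\\
\text{rotation}&(j+\frac13)\one,\ j\geq0&6j+2&4j&1+u\\
\text{rotation}&(j+\frac23)\one,\ j\geq0&6j+4&4j+2&1+u
\end{array}
\]
The Poincar\'e series of $HH_*(\N\otimes\Q)$ is therefore
\[
1+(1+u)\left(\frac{2q}{1-u^2q^2}+\frac{q^2+uq^3+u^2q^4}{1-u^4q^6}\right)
+\frac{(1+u)^2u^3q^7}{(1-u^2q^2)(1-u^4q^6)}.
\]
Its derivative at $u=-1$ is $\frac{2q}{1-q}-\frac{q^2}{1-q^2}-\frac{q^3}{1-q^3}$. This is the value that Theorem \ref{thm:Igusa} requires, since the Hilbert series of $\N$ is $(1-q^2)(1-q^3)/(1-q)^2$.
\end{ex}

\section{Open problems}

Our results are additive, and they concern finite arrangements of actual hyperplanes. We have not settled the following questions.

\begin{enumerate}
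\item What is the cup product on $HH^*(\N)$ in terms of Corollary \ref{cor:nil}? Is $H^*(B_W;\Z)$ a subring?
\item Does Theorem \ref{thm:main} hold for non-realizable oriented matroids? For $g=1$, Salvetti complexes should replace the complements. The smoothing argument uses the linear structure of $V$.
\item Is there a version of Theorem \ref{thm:nil} for infinite Coxeter groups, using loops in the Tits cone?
\item Every Iwahori--Hecke algebra of $W$ is filtered, with associated graded algebra a base change of $\N$. What are the differentials of the resulting spectral sequence for its Hochschild homology?
\end{enumerate}

\end{document}
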